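\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\PF{\operatorname{PF}}
\def\T{\operatorname{T}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\implies{\Rightarrow}

\begin{document}
\title[Realization of pseudo-Frobenius numbers]{The realization problem for pseudo-Frobenius numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a finite set of positive integers.
We give a necessary and sufficient condition for $P$ to be the set of pseudo-Frobenius numbers of a numerical semigroup.
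This answers a question of Delgado, Garc\'ia-S\'anchez and Robles-P\'erez, which had been settled for sets with at most two elements.
For each fixed size $t\ge2$, the condition can be tested in polynomial time, and asymptotically one half of all sets satisfy it.
Without a bound on the size, the problem is $\Sigma_2^p$-complete.
We also determine all multiplicities of far-flung Gorenstein numerical semigroup rings of a given type, as asked by Herzog, Kumashiro and Stamate.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a numerical semigroup, that is, a submonoid of $\N=\{0,1,2,\dots\}$ with finite complement, and assume $H\ne\N$.
An integer $f\notin H$ is a {\it pseudo-Frobenius number} of $H$ if $f+h\in H$ for every nonzero $h\in H$.
These integers form a finite set $\PF(H)$ of positive integers.
Its largest element is the {\it Frobenius number} of $H$, and its cardinality is the {\it type} of $H$.
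Up to sign, they are the degrees of the minimal generators of the canonical module of the semigroup ring $k[H]$ over a field $k$; see \cite[Example 2.1.9]{GW}.

We call a nonempty finite set $P$ of positive integers {\it realizable} if $P=\PF(H)$ for some numerical semigroup $H$.
Delgado, Garc\'ia-S\'anchez and Robles-P\'erez \cite[Question 1]{DGR} asked for conditions on $P$ which ensure that it is realizable.
The oldest result of this kind is the following theorem of \cite{FGH}, which produces the symmetric and the pseudo-symmetric semigroups.

\begin{thm}[Fr\"oberg--Gottlieb--H\"aggkvist]\label{thFGH}
Let $F$ be a positive integer, and let $H$ be maximal among the numerical semigroups not containing $F$.
Then $\PF(H)=\{F\}$ if $F$ is odd, and $\PF(H)=\{F/2,F\}$ if $F$ is even.
\end{thm}

Robles-P\'erez and Rosales \cite{RR} characterized the realizable sets with two elements.
For larger sets one has the following obstruction \cite[Section 2.4]{DGR}.

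\begin{thm}[Delgado--Garc\'ia-S\'anchez--Robles-P\'erez]\label{thDGR}
If $t\ge2$ and $\{f_1<\dots<f_t\}$ is realizable, then $f_1+f_{t-1}\ge f_t$.
\end{thm}

A given set can be tested by searching a tree for all the semigroups which realize it.
Such procedures are developed in \cite{DGR}, and recently by Hern\'andez-Yanes and Rosales \cite{HR}.
To our knowledge, no characterization of the realizable sets was known for any size $t\ge3$.

In this paper we give one for all sizes.
The point is that only the differences and the halves of the elements of $P$ have to be examined.

\begin{dfn}
Let $P$ be a nonempty finite set of positive integers. We put
\[
\T(P)\coloneqq\bigl(\{f-g\mid f,g\in P,\ f>g\}\cup\{f/2\mid f\in P \text{ is even}\}\bigr)\setminus P.
\]
A {\it cover} of $P$ is a map $\varphi\colon\T(P)\to P$ with $\varphi(x)>x$ for all $x$.
We write $G_\varphi$ for the submonoid of $\N$ generated by the numbers $\varphi(x)-x$, and call $\varphi$ {\it admissible} if $G_\varphi\cap P=\emptyset$.
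\end{dfn}

If $P$ has $t$ elements, then $G_\varphi$ has at most $\binom{t+1}{2}$ generators, however large the elements of $P$ are.
Our first main result is the criterion below.

\begin{thm}\label{thA}
For a nonempty finite set $P$ of positive integers, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $P$ is realizable.
\item[(2)] $P$ has an admissible cover.
\item[(3)] There is a submonoid $G$ of $\N$ such that $G\cap P=\emptyset$ and $(x+G)\cap P\ne\emptyset$ for all $x\in\T(P)$.
\end{itemize}
Moreover, any monoid $G$ as in {\rm(3)} is contained in a numerical semigroup $H$ with $\PF(H)=P$.
\end{thm}

One consequence is that the relative positions of pseudo-Frobenius numbers are arbitrary.

\begin{cor}\label{co1}
If $\max P$ is odd and $\min P>\frac34\max P$, then $P$ is realizable.
In particular, every nonempty finite set of integers has infinitely many realizable translates.
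\end{cor}

The criterion also shows that the inequality of Theorem \ref{thDGR} is almost always sufficient.
This lets us count the realizable sets.

\begin{thm}\label{thB}
Fix $t\ge2$, and let $\rho_t(F)$ be the number of realizable sets with $t$ elements and largest element $F$. Then
\[
\lim_{F\to\infty}\rho_t(F)\Big/\binom{F-1}{t-1}=\frac12 .
\]
\end{thm}

Condition (2) of Theorem \ref{thA} asks for a cover such that certain linear equations have no solution in $\N$.
The next theorem says that this alternation of quantifiers cannot be removed, unless the polynomial hierarchy collapses.
It may be compared with the $\Sigma_2^p$-completeness of the Frobenius problem, where the generators of the semigroup are the input; see \cite{Rot}.

\begin{thm}\label{thC}
Consider the problem of deciding whether a given set $P$ is realizable.
\begin{itemize}
\item[(1)] For sets of a fixed size, it can be solved in time polynomial in $\log\max P$.
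\item[(2)] If the elements of $P$ are written in unary, it is {\rm NP}-complete.
\item[(3)] If the elements of $P$ are written in binary, it is $\Sigma_2^p$-complete.
\end{itemize}
\end{thm}

Theorems \ref{thA} and \ref{thB} are proved in section 2, and Theorem \ref{thC} in section 3.

In section 4 we apply the criterion to canonical modules.
Following Herzog, Kumashiro and Stamate \cite{HKS}, the ring $R=k[[H]]$ is {\it far-flung Gorenstein} if the trace ideal of its canonical module equals the conductor $R:\overline R$ of its normalization.
The Cohen--Macaulay type of $R$ is the type of $H$, and the multiplicity of $R$ is the least positive element of $H$.
Let $\overline n(r)$ be the {\it Rohrbach number}, the largest $e$ such that $\{0,1,\dots,e-1\}\subseteq A+A$ for some set $A\subseteq\N$ with $r$ elements.
The following bounds are \cite[Corollaries 2.7 and 5.3]{HKS}.

\begin{thm}[Herzog--Kumashiro--Stamate]\label{thHKS}
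A far-flung Gorenstein numerical semigroup ring of type $r\ge2$ and multiplicity $e$ satisfies $r+1\le e\le\overline n(r)$.
\end{thm}

In \cite[Questions 5.5]{HKS} they ask whether the upper bound is attained for every $r$, and what the exact range of $e$ is.
Sugawara \cite{Sug} has shown that the upper bound is attained, and the rings of small type are studied in \cite{HKS,Gri}.
We determine the whole range.

\begin{thm}\label{thD}
Let $r\ge2$ and $r+1\le e\le\overline n(r)$.
Then there is a numerical semigroup $H$ with Frobenius number $4e-1$ such that $k[[H]]$ is far-flung Gorenstein of type $r$ and multiplicity $e$.
\end{thm}

\section{Proofs of Theorems \ref{thA} and \ref{thB}}

We start with two standard facts about pseudo-Frobenius numbers; see \cite{RG}.

\begin{lem}\label{lem21}
Let $H\ne\N$ be a numerical semigroup.
\begin{itemize}
\item[(a)] For each $x\in\Z\setminus H$ there is $f\in\PF(H)$ with $f-x\in H$.
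\item[(b)] If $g\in\PF(H)$, then either $H\cup\{g\}$ is a numerical semigroup or $2g\in\PF(H)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The largest element of $(x+H)\setminus H$ is a pseudo-Frobenius number.

(b) If $2g\in H$, then $H\cup\{g\}$ is closed under addition.
Suppose $2g\notin H$.
For a nonzero $h\in H$, the integer $g+h$ is a nonzero element of $H$, and hence $2g+h\in H$.
Thus $2g\in\PF(H)$.
\end{proof}

As in Theorem \ref{thFGH}, we obtain the required semigroup by a maximal choice.
Semigroups which are maximal with respect to avoiding a finite set were studied in \cite{RGGJ}.
In general their pseudo-Frobenius numbers do not form that set, and the role of $G$ is to force equality.

\begin{proof}[Proof of Theorem \ref{thA}]
(1) $\implies$ (2): Write $P=\PF(H)$, and let $x\in\T(P)$.
Suppose $x\in H$.
If $x=f/2$ with $f\in P$, then $f=2x\in H$.
If $x=f-g$ with $f,g\in P$, then $f=g+x\in H$.
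Both are impossible, so $x\notin H$.
By Lemma \ref{lem21}(a) we can choose $\varphi(x)\in P$ with $\varphi(x)-x\in H$.
As $x\notin P$, we have $\varphi(x)>x$.
The cover $\varphi$ is admissible because $G_\varphi\subseteq H$.

(2) $\implies$ (3): Take $G=G_\varphi$.

(3) $\implies$ (1): The set $G\cup\{n\in\N\mid n>\max P\}$ is a numerical semigroup disjoint from $P$, and only finitely many numerical semigroups contain it.
Hence $G$ is contained in a numerical semigroup $H$ which is maximal among those disjoint from $P$.
We show $\PF(H)=P$, which also proves the last assertion.

Let $x\in\T(P)$.
There is $h\in G$ with $x+h\in P$, and $h\ne0$ since $x\notin P$.
As $h\in H$ and $x+h\notin H$, we obtain
\begin{equation}\label{eqT}
x\notin H\quad\text{and}\quad x\notin\PF(H)\qquad\text{for all }x\in\T(P).
\end{equation}

Suppose $\PF(H)\not\subseteq P$, and let $g$ be the largest element of $\PF(H)\setminus P$.
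The set $H\cup\{g\}$ is disjoint from $P$, so it is not a semigroup by the maximality of $H$.
Lemma \ref{lem21}(b) gives $2g\in\PF(H)$, and the choice of $g$ gives $2g\in P$.
Then $g\in\T(P)$, contrary to \eqref{eqT}.
Therefore $\PF(H)\subseteq P$.

Conversely, let $g\in P$.
By Lemma \ref{lem21}(a) there is $f\in\PF(H)\subseteq P$ with $f-g\in H$.
If $f>g$, then $f-g$ belongs to $P\cup\T(P)$, which is disjoint from $H$ by \eqref{eqT}.
Hence $g=f\in\PF(H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
Put $F=\max P$ and $g=\min P$, and let $x\in\T(P)$.
If $x$ is a difference of two elements of $P$, then $x<F/4$, and we set $\varphi(x)=g$.
Otherwise $x=f/2$ for an even $f\in P$.
Then $3F/8<x<F/2$ since $F$ is odd, and we set $\varphi(x)=F$.
In both cases $F/2<\varphi(x)-x<g$.
So every element of $G_\varphi$ is less than $g$ or greater than $F$, and $\varphi$ is admissible.
\end{proof}

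The parity assumption in Corollary \ref{co1} is needed.

\begin{ex}
Let $P=\{2n-2,2n-1,2n\}$ with $n\ge3$, and suppose $\varphi$ is an admissible cover.
Both $n-1$ and $n$ lie in $\T(P)$.
Neither lies in $G_\varphi$, because their doubles are in $P$.
This forces $\varphi(n)-n=n-2$ and $\varphi(n-1)-(n-1)=n+1$.
The sum of these two numbers is $2n-1\in P$, a contradiction.
Thus $P$ is not realizable.
\end{ex}

For Theorem \ref{thB} we use a single cover, whose generators are values of linear forms in the elements of $P$.
Let $t\ge2$, and let $\mathcal L$ be the set of the following forms in the variables $X_1,\dots,X_t$:
\begin{align*}
a_i&=X_i+X_{t-1}-X_t\quad(i<t), & b_{ij}&=X_t-X_j+X_i\quad(i<j<t),\\
c_i&=X_t-X_i/2\quad(i<t), & c_t&=X_{t-1}-X_t/2.
\end{align*}

\begin{lem}\label{lem23}
No variable $X_l$ is a sum of members of $\mathcal L$, repetitions being allowed.
\end{lem}

\begin{proof}
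The coefficients of $a_i$, $b_{ij}$ and $X_l$ add up to $1$, and those of $c_1,\dots,c_t$ add up to $1/2$.
So a sum equal to $X_l$ is a single $a_i$, a single $b_{ij}$, or of the form $c_i+c_j$.
Each $a_i$ and each $b_{ij}$ has a negative coefficient.
The coefficient of $X_t$ in $c_i+c_j$ is $2$, $1/2$ or $-1$, whereas in $X_l$ it is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
For $P=\{f_1<\dots<f_t\}$ with $f_t=F$, put $u(P)=f_1+f_{t-1}-F$.
If $u(P)<0$, then $P$ is not realizable by Theorem \ref{thDGR}.
Replacing $f_i$ by $F-f_i$ for all $i<t$ is an involution on the $\binom{F-1}{t-1}$ sets under consideration, and it changes the sign of $u$.
Hence $\rho_t(F)\le\frac12\binom{F-1}{t-1}$.

Fix $\varepsilon>0$.
Once $f_2,\dots,f_t$ are given, the value of $u(P)$ determines $f_1$.
So at most $(2\varepsilon F+1)F^{t-2}$ sets satisfy $|u(P)|<\varepsilon F$.
Exactly half of the other sets satisfy $u(P)\ge\varepsilon F$.

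Let $P$ be a set with $u\coloneqq u(P)\ge\varepsilon F$, and evaluate the forms at $(f_1,\dots,f_t)$.
Since $u<f_1$, we have $a_i\ge u$ and $b_{ij}>f_1>u$.
Also $c_i>F/2$ for $i<t$, and $c_t\ge u/2$.
Thus every member of $\mathcal L$ takes a value at least $\varepsilon F/2$.
For $x\in\T(P)$ put
\[
\varphi(x)=
\begin{cases}
f_{t-1}&\text{if $x=F/2$, or $x=F-f_i$ for some $i<t$},\\
F&\text{otherwise}.
\end{cases}
\]
Each $\varphi(x)-x$ is the value of a member of $\mathcal L$.
In particular $\varphi$ is a cover.

Suppose $P$ is not realizable.
By Theorem \ref{thA}, some $f_l$ is a sum of generators of $G_\varphi$, and this sum has at most $2/\varepsilon$ terms.
So $(f_1,\dots,f_t)$ is a zero of a form
\[
X_l-(\lambda_1+\dots+\lambda_s)\qquad\text{with }\lambda_1,\dots,\lambda_s\in\mathcal L\text{ and }s\le2/\varepsilon.
\]
The number of these forms is bounded by a constant $C$ depending only on $t$ and $\varepsilon$.
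Each of them is nonzero by Lemma \ref{lem23}, so it has at most $F^{t-2}$ zeros in $\{1,\dots,F\}^{t-1}\times\{F\}$.
Altogether,
\[
\rho_t(F)\ge\frac12\binom{F-1}{t-1}-(\varepsilon F+1+C)F^{t-2}.
\]
Divide by $\binom{F-1}{t-1}$, let $F\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{ques}
How fast may $t$ grow with $F$ if the limit in Theorem \ref{thB} is to remain $1/2$?
\end{ques}

\section{The complexity of realizability}

This section is devoted to Theorem \ref{thC}.
Both hardness statements pass through an auxiliary problem.

\begin{dfn}
An {\it avoidance problem} is a triple $(D,C,N)$, where $D$ and $C$ are nonempty finite subsets of $\N$ and $N\ge3$ is odd.
A {\it solution} is a map $\xi\colon D\to\{0,1\}$ such that no element of $C$ is a sum of exactly $N$ numbers of the form $d+\xi(d)$ with $d\in D$, repetitions being allowed.
\end{dfn}

Given an avoidance problem, we set
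\[
p=10N,\qquad \tau=3Np-5,\qquad K=N+2+2\max(D\cup C),\qquad L=4\tau K.
\]
Let $P(D,C,N)$ be the set of the following integers:
\begin{align*}
F&=\tau L+1, & g_i&=(\tau-1)L+1+2i\quad(i=0,1),\\
f_d&=(p+1)L+1+2d\quad(d\in D), & h_c&=NpL+N+2c\quad(c\in C).
\end{align*}
Its largest element is $F$, which is bounded by a polynomial in $N$ and $\max(D\cup C)$.

\begin{prop}\label{p32}
The set $P=P(D,C,N)$ is realizable if and only if $(D,C,N)$ has a solution.
\end{prop}

\begin{proof}
We say that an integer has {\it level} $a$ if it equals $aL+b$ with $|b|<L/2$.
The elements of $P$ have levels $\tau$, $\tau-1$, $p+1$ and $Np$, with $0<b\le K$.
They are all odd, so $\T(P)$ consists of differences.
The integer $F-f_d$ has level $\tau-p-1$, which lies strictly between $Np$ and $\tau-1$.
Hence it belongs to $\T(P)$.
We also have
\begin{equation}\label{eqgen}
g_i-(F-f_d)=pL+1+2(d+i).
\end{equation}
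Therefore a sum of $N$ numbers of the form \eqref{eqgen} equals $h_c$ if and only if the corresponding numbers $d+i$ add up to $c$.

Suppose $P$ is realizable, and take an admissible cover $\varphi$ by Theorem \ref{thA}.
Comparing levels, we see that $\varphi(F-f_d)$ is one of $F,g_0,g_1$.
It is not $F$, since $f_d\notin G_\varphi$.
So we can define $\xi$ by $\varphi(F-f_d)=g_{\xi(d)}$.
As no $h_c$ lies in $G_\varphi$, the map $\xi$ is a solution.

Conversely, let $\xi$ be a solution.
We define $\varphi$ by the table below.
Its first column lists all positive differences of elements of $P$, and entries in different rows of this column have different levels.
\[
\begin{array}{c|c|c}
x&\varphi(x)&\text{level of }\varphi(x)-x\\ \hline
F-f_d&g_{\xi(d)}&p\\
g_i-f_d&F&p+2\\
F-h_c&g_0&Np-1\\
g_i-h_c&F&Np+1\\ \hline
h_c-f_d&F&\tau-(N-1)p+1\\
F-g_i&g_0&\tau-2\\
\text{a difference of level }0&F&\tau
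\end{array}
\]
The last column shows that $\varphi$ is a cover.
We call a generator $\varphi(x)-x$ {\it small} if it comes from one of the first four rows, and {\it large} otherwise.

Assume that some $f\in P$ is a sum of generators.
Each generator has the form $aL+b$ with $a\ge p$ and $|b|\le2K$, so it exceeds $2L$.
Hence the sum has fewer than $\tau$ terms.
Since $2K\tau=L/2$, the level of $f$ is the sum of the levels of the terms.

First suppose that a large generator occurs.
Its level exceeds both $\tau/2$ and $Np$.
So all other terms are small, and $f$ has level $\tau$ or $\tau-1$.
The levels of the other terms then add up to one of
\[
(N-1)p-1,\quad (N-1)p-2,\quad 2,\quad 1,\quad 0.
\]
These numbers are less than $Np-1$, so only the levels $p$ and $p+2$ can be used.
The total is thus $ap+2b$ with $0\le b\le a<N$.
Since $p=10N$, this excludes the first four values.
In the last case $f=F$ is itself a generator from the last row.
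This is impossible, as such a generator is less than $F$.

Hence all terms are small.
The level of $f$ can then be written as $ap+b$ with integers $a\ge0$ and $-a/N\le b\le2a$.
From $a(p-1)\le\tau$ we get $a\le3N$, and so $-3\le b\le6N$.
The levels $\tau$ and $\tau-1$ are congruent to $-5$ and $-6$ modulo $p$, and $p-6>6N$.
Thus $f$ is none of $F,g_0,g_1$.
The level $p+1$ is not a sum of levels of generators either.
So $f=h_c$ for some $c\in C$, and its level is $Np$.
Terms of level $Np\pm1$ cannot occur, and therefore $Np=ap+2b$ with $0\le b\le a\le N$, where $a$ is the number of terms and $b$ is the number of those of level $p+2$.
This forces $b=0$ and $a=N$.
In other words, $h_c$ is a sum of $N$ generators from the first row.
By \eqref{eqgen}, this contradicts the assumption that $\xi$ is a solution.

We conclude that $\varphi$ is admissible, and Theorem \ref{thA} shows that $P$ is realizable.
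\end{proof}

We need two known complete problems.
The first is due to Lov\'asz \cite{Lov}; see also \cite[Problem SP4]{GJ}.
The second is the generalized subset sum problem of Berman, Karpinski, Larmore, Plandowski and Rytter \cite{BKLPR}; see also \cite{SU}.

\begin{lem}\label{lem33}
\begin{itemize}
\item[(a)] Given $n$ and a nonempty list of triples in $\{1,\dots,n\}^3$, it is {\rm NP}-complete to decide whether $\{1,\dots,n\}$ has a coloring with two colors in which no listed triple is monochromatic.
\item[(b)] Given $u\in\Z^n$, $v\in\Z^m$ and $s\in\Z$ in binary, it is $\Sigma_2^p$-complete to decide whether there is $x\in\{0,1\}^n$ such that $u\cdot x+v\cdot y\ne s$ for all $y\in\{0,1\}^m$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thC}]
Put $t=|P|$ and $F=\max P$.

(1) There are at most $t^{t(t+1)/2}$ covers.
For a cover $\varphi$ and $f\in P$, the condition $f\in G_\varphi$ is an integer program in at most $t(t+1)/2$ variables.
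For fixed $t$, it is decided in polynomial time by Lenstra's theorem \cite{Len}.

(2) Given a cover $\varphi$, we can list the elements of $G_\varphi$ up to $F$ in time polynomial in $F$.
So the problem is in NP by Theorem \ref{thA}.

Take an instance of Lemma \ref{lem33}(a), in which we may assume that every element occurs in a listed triple.
Put $B=3n^2+1$ and $d_i=4(i+Bi^2+B^2i^3)$ for $1\le i\le n$.
The integer $d_i+d_j+d_l$ determines the first three power sums of $i,j,l$, and hence the multiset $\{i,j,l\}$.
Let $N=3$ and $D=\{d_1,\dots,d_n\}$.
Let $C$ consist of the numbers $d_i+d_j+d_l$ and $d_i+d_j+d_l+3$ for the listed triples $(i,j,l)$.
Since every $d_i$ is divisible by $4$, a map $\xi$ is a solution of $(D,C,N)$ if and only if $\xi(d_i)+\xi(d_j)+\xi(d_l)\notin\{0,3\}$ for every listed triple.
Thus the solutions are the required colorings.
The elements of $P(D,C,N)$ are bounded by a polynomial in $n$, so Proposition \ref{p32} gives NP-hardness for unary input.

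(3) By Theorem \ref{thA}, the set $P$ is realizable if and only if there exists a cover $\varphi$ such that for all $(z_x)\in\{0,\dots,F\}^{\T(P)}$ we have $\sum_x z_x(\varphi(x)-x)\notin P$.
So the problem is in $\Sigma_2^p$.

Take an instance of Lemma \ref{lem33}(b).
After replacing some variables $z$ by $1-z$ and deleting those with coefficient zero, we may assume that all $u_i$ and $v_j$ are positive.
We may assume $s\ge0$, as the answer is trivial otherwise.
Appending entries $s+1$ to $v$ does not change the answer, so we may also assume that $m$ is odd and at least $3$.
Put $M=m+1$ and $N=M\sum_iu_i+m$; then $N$ is odd.
Put $B=N(M\max_jv_j+1)+Ms+M$, and define
\begin{align*}
D&=\{B^i\mid1\le i\le n\}\cup\{B^{n+j},\ B^{n+j}+Mv_j\mid1\le j\le m\},\\
C&=\Bigl\{\sum_{i=1}^nMu_iB^i+\sum_{j=1}^mB^{n+j}+Ms+z\Bigm|0\le z\le m\Bigr\}.
\end{align*}
Let $\xi\colon D\to\{0,1\}$ be any map, and put $x_i=\xi(B^i)$ for $i\le n$.
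No carries occur in base $B$ when $N$ numbers $d+\xi(d)$ are added.
So such a sum can lie in $C$ only if it uses $d=B^i$ exactly $Mu_i$ times for each $i\le n$, and has exactly one term with $d\in\{B^{n+j},B^{n+j}+Mv_j\}$ for each $j$.
The sums of this shape correspond to the vectors $y\in\{0,1\}^m$, where $y_j=1$ means that $B^{n+j}+Mv_j$ is used.
The last digit of the sum is $M(u\cdot x+v\cdot y)+z$ for some $0\le z\le m$.
As $m<M$, the sum lies in $C$ if and only if $u\cdot x+v\cdot y=s$.

It follows that $(D,C,N)$ has a solution exactly when the given instance has a positive answer.
The set $P(D,C,N)$ can be written down in binary in polynomial time, and Proposition \ref{p32} completes the proof.
\end{proof}

\section{Far-flung Gorenstein numerical semigroup rings}

We now prove Theorem \ref{thD}.
For integers $a\le b$ we write $[a,b]=\{a,a+1,\dots,b\}$.
The far-flung Gorenstein property can be read from the pseudo-Frobenius numbers \cite[Proposition 6.1]{HKS}.

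\begin{lem}[Herzog--Kumashiro--Stamate]\label{lem41}
Let $H$ have multiplicity $e$ and Frobenius number $F$, and put $A=\{F-f\mid f\in\PF(H)\}$.
Then $k[[H]]$ is far-flung Gorenstein if and only if $[0,e-1]\subseteq A+A$.
\end{lem}

So we have to prescribe the set $A$ and the multiplicity at the same time.
This is possible under the following condition.

\begin{dfn}
Let $e\ge2$.
A subset $A$ of $[0,e-1]$ containing $0$ is {\it closed} if for every $x\in[1,e-1]$ there is $a\in A$ with $x+a\in[0,e-1]\setminus A$.
\end{dfn}

Taking $x=e-1$, we see that a closed set does not contain $e-1$.

\begin{rem}
The condition says that the numerical set $A\cup\{e,e+1,\dots\}$ has no small atoms in the sense of Marzuola and Miller \cite{MM}.
Equivalently, the corresponding fractional ideal of the semigroup ring of $\{0,e,e+1,\dots\}$ has no endomorphisms other than the scalars, that is, it is closed in the sense of Brennan and Vasconcelos \cite{BV}.
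\end{rem}

\begin{prop}\label{p44}
Let $A\subseteq[0,e-1]$ be closed.
Then there is a numerical semigroup $H$ of multiplicity $e$ with $\PF(H)=\{4e-1-a\mid a\in A\}$.
\end{prop}

\begin{proof}
Put $F=4e-1$, $P=\{F-a\mid a\in A\}$ and $X=[1,2e-1]\setminus\{e\}$.
Since $P\subseteq[3e+1,4e-1]$, we have $\T(P)\subseteq X$.
Write $x\in X$ as $x=qe+y$ with $q\in\{0,1\}$ and $y\in[1,e-1]$.
Choose $a\in A$ with $y+a\in[0,e-1]\setminus A$, and put
\[
h_x=F-a-x=F-qe-(y+a).
\]
Then $x+h_x\in P$ and $h_x\ge2e$.

Let $G$ be generated by $e$ and the numbers $h_x$ for $x\in X$.
A sum of two of the $h_x$ exceeds $F$.
So an element of $G$ not exceeding $F$ is congruent modulo $e$ to $0$ or to some $h_x$.
In either case it is congruent to $F-b$ for some $b\in[0,e-1]\setminus A$, namely $b=e-1$ or $b=y+a$.
Hence $G\cap P=\emptyset$.

By Theorem \ref{thA}, there is a numerical semigroup $H\supseteq G$ with $\PF(H)=P$.
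For $x\in[1,e-1]$ we have $h_x\in H$ and $x+h_x\notin H$, so $x\notin H$.
As $e\in H$, the multiplicity of $H$ is $e$.
\end{proof}

It remains to find closed sets with large sumset.
The next lemma shows that closedness costs no extra elements.

\begin{lem}\label{lem45}
Let $r\ge2$ and $r+1\le e\le\overline n(r)$.
Then there is a closed set $A\subseteq[0,e-1]$ with $|A|=r$ and $[0,e-1]\subseteq A+A$.
\end{lem}

\begin{proof}
Call $A\subseteq[0,e-1]$ a {\it basis} if $[0,e-1]\subseteq A+A$.
Every basis contains $0$ and $1$.
Since $e\le\overline n(r)$, there is a basis with at most $r$ elements.
Among these choose $A$ so that the sum of its elements is least.

Suppose $A$ is not closed.
Let $x\in[1,e-1]$ be the largest integer with $(x+A)\cap[0,e-1]\subseteq A$.
This inclusion then holds for $2x$ as well, so $2x\ge e$.
Put $c=e-x$, so that $1\le c\le x$, and set
\[
C=A\cap[0,c-1],\qquad A'=(A\cap[0,x-1])\cup(x-1+C).
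\]
The set $A$ contains the disjoint union of $A\cap[0,x-1]$ and $x+C$, and $0\in C$.
Hence $|A'|\le|A|$, and the sum of the elements of $A'$ is smaller than that of $A$.

We claim that $A'$ is a basis.
An integer $y\in[0,x-1]$ is a sum of two elements of $A\cap[0,x-1]$.
Let $y\in[x,e-1]$.
Then $y-x+1\in[1,c]$, so $y-x+1=a+a'$ with $a,a'\in A$ and $a\le a'$.
We have $a\le c/2$, which gives $a\in C$ and $x-1+a\in A'$.
If $a'<x$, then $a'\in A'$.
Otherwise $a'=c=x$.
In that case $2c=e\ge3$, so $1\in C$, and again $a'=(x-1)+1\in A'$.
Thus $y=(x-1+a)+a'\in A'+A'$.
The claim contradicts the choice of $A$, and therefore $A$ is closed.

For $u\in[0,e-2]$ consider the basis $A_u=A\cup[0,u]$.
We check that it is closed too.
Let $x\in[1,e-1]$.
If $x>u$, then any $a\in A$ with $x+a\in[0,e-1]\setminus A$ also satisfies $x+a\notin A_u$.
If $x\le u$, let $v$ be the least element of $[0,e-1]\setminus A_u$, which exists since $e-1\notin A_u$.
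Then $v>x$, and $a=v-x$ is an element of $A_u$ with $x+a=v$.

Finally, $|A_0|\le r\le e-1=|A_{e-2}|$, and $|A_{u+1}|\le|A_u|+1$ for each $u$.
So some $A_u$ has exactly $r$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Take $A$ as in Lemma \ref{lem45}, and then $H$ as in Proposition \ref{p44}.
The semigroup $H$ has multiplicity $e$ and type $|A|=r$.
Its Frobenius number is $4e-1$ because $0\in A$.
By Lemma \ref{lem41}, the ring $k[[H]]$ is far-flung Gorenstein.
\end{proof}

\begin{ex}
Let $r=3$ and $e=5$.
The set $A=\{0,1,2\}$ is closed and $A+A=[0,4]$.
The set $\{17,18,19\}$ of Proposition \ref{p44} is realized by $H=\langle5,11,23,24\rangle$, which belongs to one of the families of type three found in \cite[Section 6]{HKS}.
\end{ex}

\end{document}
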